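\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\proofname}{\normalfont\bfseries Proof}
\renewcommand{\qedsymbol}{$\blacksquare$}

\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Exponential mixing for stochastic wave equations\\ with nonlinear damping and critical nonlinearity}
\author{Claude}
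\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the long-time statistics of three-dimensional wave equations driven by white-in-time noise, when both the damping and the restoring force are nonlinear. The damping has order $p\in[1,5]$ and a coercive restoring force may have order up to $6p/(p+1)$, so both may be quintic. An invariant measure is shown to exist even if the damping degenerates at the origin. If it does not degenerate, and sufficiently many Fourier modes are forced, the invariant measure is unique and every solution converges to it in law at an exponential rate. The main tool is the method of contractive functions from the theory of non-autonomous attractors. It shows that the concentrated part of the dissipation is bounded by the initial energy alone, which gives a Foia\c{s}--Prodi estimate at the critical exponent.

\medskip
{\bf Keywords:} Stochastic wave equation; Nonlinear damping; Critical exponent; Invariant measure; Exponential mixing; Contractive function.
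\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded domain. This paper is concerned with the randomly forced wave equation
\begin{equation}\label{eq}
u_{tt}+h(u_t)-\Delta u+f(u)=g(x)+\partial_tW(x,t),\qquad x\in\Omega,
\end{equation}
supplemented by
\begin{equation}\label{bc}
u|_{\partial\Omega}=0,\qquad (u,u_t)|_{t=0}=(u_0,v_0)\in H_0^1(\Omega)\times L^2(\Omega).
\end{equation}
The force $g$ belongs to $L^2(\Omega)$, and
\begin{equation}\label{noise}
W(t)=\sum_{j\ge1}b_j\beta_j(t)e_j,\qquad |b_j|\le\bar b_j,\qquad \sum_{j\ge1}\lambda_j\bar b_j^{\,2}<\infty .
\end{equation}
Here $(\lambda_j,e_j)$ are the Dirichlet eigenpairs of $-\Delta$, the $\beta_j$ are independent Brownian motions, and $(\bar b_j)$ is a fixed sequence.

Equation \eqref{eq} describes a vibrating medium which receives energy from a random source and loses it through nonlinear friction. One would like to know whether the two effects balance in a unique statistical equilibrium, and how fast that equilibrium is approached.

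Without noise, the long-time behavior is described by attractors. We refer to \cite{CL,Fe} for autonomous forces, to \cite{SCD} for time-dependent ones, and to \cite{LN} for quintic damping together with a quintic nonlinearity. Uniqueness of finite energy solutions for supercubic $f$ is studied in \cite{BL}.

With noise, the ergodic theory has followed two separate lines. For \emph{linear damping}, invariant measures were constructed in \cite{BD}, and Martirosyan \cite{Ma} proved exponential mixing for subcubic $f$. The cubic case was reached in \cite{LWX} for bounded noise, and recently by Liu \& Lu \cite{LL} for degenerate white noise. For \emph{nonlinear damping and $f=0$}, invariant measures were studied by Barbu, Da Prato \& Tubaro \cite{BDT} and by Kim \cite{Kim}, and Nguyen \cite{Ng} proved mixing at every polynomial rate. In that case two solutions with the same noise never move apart. When both $h$ and $f$ are nonlinear, random attractors have been considered for at most cubic $f$ \cite{YDK}. To our knowledge, however, uniqueness of the invariant measure has remained open, and an exponential rate was not known for superlinear $h$ even when $f=0$.

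We work under the following assumptions. For some $p\in[1,5]$,
\begin{equation}\label{h}
h\in C^1(\R),\qquad h(0)=0,\qquad c|s|^{p-1}\le h'(s)\le C(1+|s|^{p-1}).
\end{equation}
The function $f\in C^2(\R)$ satisfies, for some $K_0\ge0$,
\begin{equation}\label{f}
f'(s)\ge-K_0,\qquad |f''(s)|\le C(1+|s|^{q-2}),\qquad \liminf_{|s|\to\infty}\frac{f(s)}s>-\lambda_1,
\end{equation}
and one of the following holds:
\begin{equation}\label{q}
\text{(A)}\ \ q=4-\frac1p;\qquad\quad
\text{(B)}\ \ q=\frac{6p}{p+1}\ \text{ and }\ f(s)s\ge c|s|^{p+1}-C .
\end{equation}
In both cases $3\le q\le 6p/(p+1)\le5$. Case (A) includes $f=0$, $f(u)=\sin u$ and $f(u)=u^3-\lambda u$, for every $p\in[1,5]$. Case (B) reaches the critical exponent, which is the largest $q$ for which $f$ maps $H_0^1$ into the dual of $L^{p+1}$. It includes $p=5$ and $f(u)=u^5-\lambda u$. For uniqueness we also assume
\begin{equation}\label{nd}
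\inf_{s\in\R}h'(s)>0,
\end{equation}
as for $h(s)=\gamma s+|s|^{p-1}s$ with $\gamma>0$.

Our purpose is to settle the ergodic problem in this range. Under \eqref{noise}--\eqref{q} an invariant measure exists (Theorem \ref{exist}). If \eqref{nd} holds and $b_1,\dots,b_N\neq0$ for a sufficiently large $N$, then it is unique and exponentially mixing (Theorem \ref{main}).

The main obstacle is a lack of compactness. Because $h$ is nonlinear, one cannot split off a smoother part of the solution by linear theory, and one cannot pass to weak limits in the equation. Moreover, at the critical exponent the high modes of a perturbation are not, a priori, any more stable than the low ones.

We overcome this with the idea of Sun, Cao \& Duan \cite{SCD}, who, building on Chueshov \& Lasiecka \cite{CL} and Khanmamedov \cite{Kh}, treated deterministic forces which are not translation compact. One writes the energy balance for the difference of two trajectories with different data and different forces, and moves the time derivative off the offending terms. What remains is a \emph{contractive function}, that is, a quantity which vanishes in the iterated limit along a subsequence.

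We apply this with the paths of $W$ as symbols and draw a new consequence from it. The energy dissipated on $[0,T]$ in the region where $|u_t|$ is very large is bounded by the initial energy, with a constant \emph{independent of $T$} (Proposition \ref{conc}). This is the only part of the dissipation that can destabilize high modes, so its effect disappears in the time average. A second ingredient is a Lyapunov function whose exponential moments match the growth rate of perturbations exactly. The coupling argument follows \cite{HMS,GMR,BKS}.

The rest of the paper is arranged as follows. Section 2 collects the probabilistic tools. Section 3 gives abstract conditions for the existence of an invariant measure and for exponential mixing. Section 4 reduces the contraction property to a first moment estimate. Section 5 applies these results to \eqref{eq}.

\section{Preliminaries}

Let $X$ be a separable Banach space. Let $U(t;y)$, $y\in X$, be a Markov family with continuous paths and Feller semigroup $\cP_t$. We write $\|\mu-\nu\|_{TV}=\sup_G|\mu(G)-\nu(G)|$, and $\|\varphi\|_{BL}$ for the sum of the supremum norm and the Lipschitz constant of $\varphi$.

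\begin{definition}
A continuous $L:X\to[1,\infty)$ with bounded sublevel sets is a Lyapunov function if $\cP_tL\le e^{-t}L+C_L$ for all $t\ge0$.
\end{definition}

A function $d:X\times X\to[0,\infty)$ is \emph{distance-like} if it is symmetric, lower semicontinuous, and vanishes exactly on the diagonal. Let $\cT_d(\mu,\nu)$ be the infimum of $\int d\,\mathrm d\pi$ over all couplings $\pi$ of $\mu$ and $\nu$.

\begin{definition}
Let $d\le1$ be distance-like. It is contracting for $\cP_T$ if there is $\beta<1$ such that $\cT_d(\cP_T(y,\cdot),\cP_T(\tilde y,\cdot))\le\beta d(y,\tilde y)$ whenever $d(y,\tilde y)<1$. A set $B$ is $d$-small for $\cP_T$ if $\sup_{y,\tilde y\in B}\cT_d(\cP_T(y,\cdot),\cP_T(\tilde y,\cdot))<1$.
\end{definition}

\begin{theorem}[{\cite[Theorem 4.8]{HMS}}]\label{harris}
Let $L$ be a Lyapunov function and $T\ge\log8$. Suppose that $d\le1$ is contracting for $\cP_T$ and that $\{L\le4C_L\}$ is $d$-small for $\cP_T$. Put $\hat d(y,\tilde y)=[d(y,\tilde y)(1+L(y)+L(\tilde y))]^{1/2}$. Then there is at most one invariant measure, and for some $T'>0$,
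\[
\cT_{\hat d}(\mu\cP_{T'},\nu\cP_{T'})\le\tfrac12\cT_{\hat d}(\mu,\nu)\quad\text{for all probability measures }\mu,\nu .
\]
\end{theorem}

We use two standard facts about $d\le1$. First, gluing with a maximal coupling gives
\begin{equation}\label{glue}
\cT_d(\mu,\nu)\le\cT_d(\mu,\nu')+\|\nu-\nu'\|_{TV}.
\end{equation}
Second, if $d$ is contracting for $\cP_T$, then $\cP_T$ does not increase $\cT_d$, by convexity of the transport cost. Hence $d$ is contracting for $\cP_{nT}$ for every $n\ge1$.

Let $\cC_T=\{\omega\in C([0,T];H_0^1(\Omega)):\omega(0)=0\}$. By \eqref{noise}, $W$ is a centered Gaussian element of $\cC_T$. Part (i) of the next lemma follows from Girsanov's theorem and Pinsker's inequality. Part (ii) follows from the Cameron--Martin formula and the symmetry of the ball.

\begin{lemma}\label{gauss}
Let $b_1,\dots,b_N\ne0$. Let $\zeta=\sum_{j\le N}\zeta_je_j$ be progressively measurable, with $\int_0^T\sum_{j\le N}b_j^{-2}\zeta_j^2\,dt\le r^2$ almost surely.
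\begin{enumerate}
\item[(i)] The laws of $W$ and $W+\int_0^\cdot\zeta$ on $\cC_T$ are within $r$ in total variation.
\item[(ii)] If $\zeta$ is deterministic and $\eta>0$, then
\[
\PP\Big(\Big\|W-\int_0^\cdot\zeta\Big\|_{\cC_T}<\eta\Big)\ge e^{-r^2/2}\,\PP(\|W\|_{\cC_T}<\eta)>0 .
\]
\end{enumerate}
\end{lemma}

\section{Abstract results}

\subsection{Existence of an invariant measure}

Write $O_\eta(G)$ for the $\eta$-neighborhood of a set $G\subset X$.

\begin{definition}
The semigroup $\cP_t$ is asymptotically compact in probability if, for every bounded $B\subset X$ and every $\eta>0$, there are $T>0$ and a finite set $G$ such that $\cP_T(y,O_\eta(G))\ge1-\eta$ for all $y\in B$.
\end{definition}

\begin{theorem}\label{absexist}
Suppose that $\cP_t$ has a Lyapunov function $L$ and is asymptotically compact in probability. Then it has an invariant measure, and every invariant measure satisfies $\int L\,d\mu\le C_L$.
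\end{theorem}

\begin{proof}
Fix $y$ and $\eta$. By Chebyshev's inequality there is a bounded $B$ with $\cP_s(y,B)\ge1-\eta$ for all $s\ge0$. Take $T$ and $G$ as in the definition. The Markov property gives $\cP_t(y,O_\eta(G))\ge1-2\eta$ for $t\ge T$.

The laws $\cP_t(y,\cdot)$ with $t\le T$ form a weakly compact set. After adding finitely many points to $G$, the same bound therefore holds for all $t$. Since $X$ is complete, $\{\cP_t(y,\cdot)\}_{t\ge0}$ is tight, and the Krylov--Bogolyubov argument gives an invariant measure.

If $\mu$ is invariant, then $\int(L\wedge n)\,d\mu\le\int(e^{-t}L+C_L)\wedge n\,d\mu$. Let $t\to\infty$ and then $n\to\infty$.
\end{proof}

\subsection{Uniqueness and rate of mixing}

The next statement is a variant of the generalized coupling method of \cite{BKS}, from which we take the form of the distance.

\begin{theorem}\label{absmix}
Let $\cP_t$ have a Lyapunov function $L$ and an invariant measure $\mu$. Let $\varrho:X\times X\to[0,\infty)$ be continuous, with $\varrho(y,y)=0$ and $\varrho(y,\tilde y)\ge c\|y-\tilde y\|_X^2$. Assume the following.
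\begin{enumerate}
\item[(i)] There are $t_*>0$, $\theta\in(0,\frac12]$, $\beta<1$ and $C$ with this property. Whenever $\varrho(y,\tilde y)<1$, there are random variables $U,\tilde U$ and an event $G$ such that $U$ has law $\cP_{t_*}(y,\cdot)$ and
\begin{gather*}
\|\mathrm{Law}(\tilde U)-\cP_{t_*}(\tilde y,\cdot)\|_{TV}+\PP(G^c)\le C\varrho(y,\tilde y)^\theta,\\
\EE\big[1_G\,\varrho(U,\tilde U)^\theta\big]\le\beta\varrho(y,\tilde y)^\theta .
\end{gather*}
\item[(ii)] There is $y_*\in X$ such that, for every bounded $B$ and every $\eta>0$, we have $\inf_{y\in B}\cP_T(y,O_\eta(y_*))>0$ for all sufficiently large $T$.
\end{enumerate}
Then $\mu$ is the only invariant measure, and there are $C,\gamma>0$ such that
\[
\Big|\cP_t\varphi(y)-\int\varphi\,d\mu\Big|\le C\|\varphi\|_{BL}\,L(y)^{1/2}e^{-\gamma t}.
\]
\end{theorem}

\begin{proof}
For $\delta\in(0,1]$ put
\[
d(y,\tilde y)=\min\{1,\ \delta^{-1}\varrho(y,\tilde y)^\theta,\ \delta^{-1}\varrho(\tilde y,y)^\theta\}.
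\]
Let $d(y,\tilde y)<1$. By symmetry we may assume $d(y,\tilde y)=\delta^{-1}\varrho(y,\tilde y)^\theta$. Then (i) and \eqref{glue} give
\[
\cT_d(\cP_{t_*}(y,\cdot),\cP_{t_*}(\tilde y,\cdot))\le(C\delta+\beta)\,d(y,\tilde y).
\]
Fix $\delta$ with $C\delta+\beta<1$. Then $d$ is contracting for every $\cP_{nt_*}$.

Choose $\eta$ so that $d\le\frac12$ on $O_\eta(y_*)\times O_\eta(y_*)$. By (ii) and the independent coupling, $\{L\le4C_L\}$ is $d$-small for $\cP_{nt_*}$ when $n$ is large. So Theorem \ref{harris} applies. For $t=nT'+s$ with $0\le s<T'$, it gives
\[
\cT_{\hat d}(\cP_t(y,\cdot),\mu)\le2^{-n}\Big(1+\cP_sL(y)+\int L\,d\mu\Big)^{1/2}\le C2^{-n}L(y)^{1/2}.
\]
It remains to note that $\hat d(y,\tilde y)\ge c\min\{1,\|y-\tilde y\|_X\}$.
\end{proof}

\section{A criterion for verifying the contraction property}

In the application, the distance between two coupled solutions grows at most like $\exp\int\Gamma$ for some process $\Gamma$. Compactness gives information only on the expectation of $\int\Gamma$, and only for initial data in a bounded set. We show that this suffices.

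Let $\cV:X\to[0,\infty)$ be continuous, and let $S(t)\ge0$ be a measurable process associated with $U(t)=U(t;y)$. Assume that there are $\delta_0\in(0,1]$ and $c_0,C_0>0$ such that, for all $y\in X$, $t\ge0$ and $0<\delta\le\delta_0$,
\begin{gather}
\EE\exp\Big(\delta\Big[\cV(U(t))-\cV(y)+c_0\int_0^tS\,ds\Big]\Big)\le e^{\delta C_0t},\label{L1}\\
\EE\,e^{\delta_0\cV(U(t))}\le e^{-t}e^{\delta_0\cV(y)}+C_0.\label{L2}
\end{gather}

\begin{theorem}\label{crit}
Let $a,C_2,C_3>0$. There are $M\ge C_2/c_0$, $t_*\ge1$ and $0<\theta\le\min\{\frac14,\frac{\delta_0}{2M}\}$, depending only on $a,C_2,C_3,\delta_0,c_0,C_0$, with the following property. Suppose that for each $y$ a process $\Gamma$ satisfies $-1\le\Gamma\le C_2S$, and that
\begin{equation}\label{first}
\EE\int_0^{t_*}\Gamma\,ds\le-at_*+C_3\cV(y)\qquad\text{whenever }\cV(y)\le t_* .
\end{equation}
Then $\Xi=\int_0^{t_*}\Gamma\,ds+M[\cV(U(t_*))-\cV(y)]$ satisfies
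\[
\EE\,e^{\theta\Xi}\le1-\theta/2\qquad\text{for all }y\in X.
\]
\end{theorem}

\begin{proof}
Put $M_0=C_2/c_0$ and $M=\max\{C_3,\,M_0(1+2C_0)+2\}$. Take $t_*\ge1$ so large that
\[
e^{-t_*}+C_0e^{-\delta_0t_*}\le e^{-\delta_0t_*/2},\qquad at_*\ge1+M\delta_0^{-1}\log(1+C_0).
\]
Write $I=\cV(U(t_*))-\cV(y)$ and $J=I+c_0\int_0^{t_*}S\,ds$. Then $\Xi\le M_0J+(M-M_0)I\le MJ$.

{\it Step 1: $\cV(y)\ge t_*$.} By \eqref{L2}, $\EE e^{\delta_0I}\le e^{-\delta_0t_*/2}$. For $2\theta M\le\delta_0$, the Cauchy--Schwarz and Jensen inequalities and \eqref{L1} give
\[
\EE e^{\theta\Xi}\le\big(\EE e^{2\theta M_0J}\big)^{1/2}\big(\EE e^{\delta_0I}\big)^{\theta(M-M_0)/\delta_0}
\le e^{\theta t_*(M_0C_0-(M-M_0)/2)}\le e^{-\theta}.
\]
This is at most $1-\theta/2$.

{\it Step 2: $\cV(y)\le t_*$.} By \eqref{L2} and Jensen's inequality, $\EE\cV(U(t_*))\le\delta_0^{-1}\log(1+C_0)$. With \eqref{first} this gives $\EE\,\Xi\le-1$. Moreover $\Xi\ge-(1+M)t_*$, and $\EE e^{\delta_0\Xi/M}\le e^{\delta_0C_0t_*}$ by \eqref{L1}. Hence, for $2\theta M\le\delta_0$,
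\[
\EE e^{\theta\Xi}\le1+\theta\,\EE\,\Xi+\tfrac12\theta^2\,\EE\big[\Xi^2e^{\theta\Xi_+}\big]\le1-\theta+C\theta^2,
\]
where $C$ depends only on $M,t_*,\delta_0,C_0$. Take $\theta$ small enough that $C\theta\le\frac12$.
\end{proof}

Note that $t_*$ is fixed before $\Gamma$ is specified. This will allow us to choose the number of forced modes after $t_*$.

\section{Application to the stochastic wave equation}

Throughout this section \eqref{noise}--\eqref{q} hold. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $\Omega,h,f,g$ and $(\bar b_j)$.

\subsection{Mathematical setting}

Let $A=-\Delta$ with the Dirichlet condition, $V=H_0^1(\Omega)$ and $X=V\times L^2(\Omega)$. We write $\|\cdot\|_r$ for the $L^r(\Omega)$ norm, $\|\cdot\|=\|\cdot\|_2$ and $\|(u,v)\|_X^2=\|\nabla u\|^2+\|v\|^2$. Let $Q_T=(0,T)\times\Omega$ and $p'=(p+1)/p$. Then $V\subset L^6\subset L^{p+1}$, and $f$ maps $L^6$ continuously and boundedly into $L^{p'}\subset L^{6/5}$.

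Let $P_N$ be the orthogonal projection onto $\mathrm{span}\{e_1,\dots,e_N\}$. Put $A_N=A+\lambda_NP_N$ and $\|w\|_N^2=\ip{A_Nw}{w}$. Then
\begin{equation}\label{AN}
\|w\|_N^2\ge\|\nabla w\|^2,\qquad \|w\|_N^2\ge\lambda_N\|w\|^2 .
\end{equation}

\paragraph{The damping.} Put $D(v)=\ip{h(v)}{v}$ and $\cD(\tilde v,v)=\ip{h(\tilde v)-h(v)}{\tilde v-v}$. By \eqref{h},
\begin{equation}\label{D}
D(v)\ge c\|v\|_{p+1}^{p+1},\qquad \cD(\tilde v,v)\ge c\|\tilde v-v\|_{p+1}^{p+1}.
\end{equation}
Write $h(\tilde v)-h(v)=m\,(\tilde v-v)$, where $0\le m\le C(1+|v|+|\tilde v|)^{p-1}$. Since $\frac32(p-1)\le p+1$, we have
\begin{align}
|\ip{h(\tilde v)-h(v)}{w}|&\le\cD(\tilde v,v)^{1/2}\|m\|_{3/2}^{1/2}\|w\|_6\notag\\
&\le C\,\cD(\tilde v,v)^{1/2}\big(1+\|v\|_{p+1}^{p+1}+\|\tilde v\|_{p+1}^{p+1}\big)^{1/3}\|\nabla w\|.\label{hw}
\end{align}

\paragraph{The potential.} Let $F(s)=\int_0^sf$, and\[
E(u,v)=\tfrac12\|(u,v)\|_X^2+\int_\Omega F(u)-\ip gu+C_E .
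\]
By \eqref{f}, we can fix $C_E$ so that $E\ge1+c\|(u,v)\|_X^2$. Also $F(s)\le f(s)s+K_0s^2/2$, and $f(s)s\ge-\lambda s^2-C$ for some $\lambda<\lambda_1$. A convex combination of these two lower bounds for $f(s)s$, with small weight on the first, gives
\begin{equation}\label{diss}
\|v\|^2+\|\nabla u\|^2+\ip{f(u)-g}{u}\ge cE(u,v)-C .
\end{equation}
For $w=\tilde u-u$ define
\[
\Pi(\tilde u,u)=\int_\Omega\big[F(\tilde u)-F(u)-f(u)w\big],\qquad \Pi_0(\tilde u,u)=\Pi(\tilde u,u)+\tfrac{K_0}2\|w\|^2 .
\]
Since $f_0(s)=f(s)+K_0s$ is nondecreasing,
\begin{equation}\label{Pi}
0\le\Pi_0(\tilde u,u)\le\ip{f_0(\tilde u)-f_0(u)}{w}.
\end{equation}

Suppose that $u,\tilde u\in L^\infty(0,T;V)$ have time derivatives $v,\tilde v\in L^{p+1}(Q_T)$. The chain rule at almost every $x$ and Fubini's theorem give $\frac d{dt}\int_\Omega F(u)=\ip{f(u)}{v}$, and
\begin{equation}\label{chain}
\frac d{dt}\Pi(\tilde u,u)=\ip{f(\tilde u)-f(u)}{w_t}+\cR,\qquad \cR=\ip{f(\tilde u)-f(u)-f'(u)w}{v}.
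\end{equation}
All the integrals converge because $\frac q6+\frac1{p+1}\le1$. For the same reason,
\begin{equation}\label{R}
|\cR|\le C\int_\Omega(1+|u|+|\tilde u|)^{q-2}|v|w^2\le C(1+\|u\|_6+\|\tilde u\|_6)^{q-2}\|v\|_{p+1}\|\nabla w\|^2 .
\end{equation}
A similar integration by parts in time is used in \cite{BL}. It will be important that $\cR$ contains only one of the two velocities.

The next lemma is of the type introduced in \cite{LS}.

\begin{lemma}\label{lin}
Let $(w,z)\in L^\infty(0,T;X)$ satisfy $w_t=z+\xi$ and $z_t=-Aw+G$, where $z\in L^{p+1}(Q_T)$, $\xi\in\cC_T$ and $G\in L^{p'}(Q_T)$. Then $(w,z)\in C([0,T];X)$ and, in the integrated sense,
\[
\tfrac12\tfrac d{dt}\|(w,z)\|_X^2=\ip Gz+\ip{\nabla w}{\nabla\xi},\qquad
\tfrac d{dt}\ip wz=\ip{w_t}z-\|\nabla w\|^2+\ip Gw .
\]
\end{lemma}

\begin{proof}
The operators $J_\delta=(1+\delta A)^{-1}$ commute with $A$ and map $V^*$ into $V$. They are contractions on $V$ and on $L^r$, $1<r<\infty$, and converge strongly to the identity there. Both identities are classical for $(J_\delta w,J_\delta z)$. Applied with $J_\delta-J_{\delta'}$ in place of $J_\delta$, the first one shows that this family is Cauchy in $C([0,T];X)$. Let $\delta\to0$.
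\end{proof}

Let $y=(u_0,v_0)\in X$ and $\omega\in\cC_T$. A \emph{solution with symbol $\omega$} is a pair $U=(u,v)\in L^\infty(0,T;X)$ with $v=u_t\in L^{p+1}(Q_T)$, $u(0)=u_0$ and
\begin{equation}\label{path}
v(t)=v_0+\int_0^t\big(-Au-h(v)-f(u)+g\big)ds+\omega(t)\quad\text{in }V^* .
\end{equation}

\begin{theorem}\label{wp}
There is a unique solution $U=\cS(y,\omega)$, and it belongs to $C([0,T];X)$. On bounded subsets of $X\times\cC_T$, the norms $\|U\|_{C([0,T];X)}$ and $\|v\|_{L^{p+1}(Q_T)}$ are bounded, and $\cS$ is uniformly continuous with values in $C([0,T];X)$. The same holds with $A_N$ in place of $A$.
\end{theorem}

\begin{proof}
{\it Step 1. Bounds.} Put $z=v-\omega$. By Lemma \ref{lin}, $U$ is continuous and
\begin{gather}
\tfrac d{dt}E(u,z)+D(v)=\ip{h(v)+f(u)-g}{\omega}+\ip{\nabla u}{\nabla\omega},\label{id1}\\
\tfrac d{dt}\ip uz+\|\nabla u\|^2+\ip{f(u)-g}u=\ip vz-\ip{h(v)}u.\label{id2}
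\end{gather}
For $\eta>0$, monotonicity gives $f_0(u)(\omega-\eta u)\le f_0(\omega/\eta)(\omega-\eta u)$. Adding $\eta$ times \eqref{id2} to \eqref{id1} and using Young's inequality, we get
\[
\tfrac d{dt}\big[E(u,z)+\eta\ip uz\big]+\tfrac12D(v)\le C\eta^{p+1}\|u\|_{p+1}^{p+1}+C(\eta,\|\omega\|_{\cC_T})E(u,z).
\]
Now $\|u(t)\|_{p+1}^{p+1}\le C\|u_0\|_{p+1}^{p+1}+CT^p\int_0^tD(v)\,ds$. Take $\eta$ small, depending on $T$, and integrate. The part containing $\int D$ is absorbed on the left, and Gronwall's lemma gives the bounds.

{\it Step 2. Existence.} The Galerkin approximations $U^n$ with data $P_ny$ and symbol $P_n\omega$ obey the same identities and bounds. Along a subsequence, $u^n\to u$ in $C([0,T];L^2)$ and $v^n\rightharpoonup v$ in $L^{p+1}(Q_T)$. Also $f(u^n)\rightharpoonup f(u)$ and $h(v^n)\rightharpoonup\chi$ in $L^{p'}(Q_T)$. The limit satisfies \eqref{path}, and hence \eqref{id1}, with $\chi$ in place of $h(v)$.

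Integrate \eqref{id1} for $U^n$ over $[0,T]$. The right side and the initial energy converge, and $E$ is weakly lower semicontinuous. Therefore $\limsup\int_0^TD(v^n)\le\int_0^T\ip\chi v$, and Minty's argument gives $\chi=h(v)$.

{\it Step 3. Differences.} For two solutions put $w=\tilde u-u$, $\xi=\tilde\omega-\omega$ and $z=w_t-\xi$. Lemma \ref{lin} and \eqref{chain} give
\begin{align*}
\tfrac d{dt}\big[\tfrac12\|(w,z)\|_X^2+\Pi_0(\tilde u,u)\big]+\cD(\tilde v,v)
={}&\cR+K_0\ip w{w_t}+\ip{\nabla w}{\nabla\xi}\\
&+\ip{h(\tilde v)-h(v)+f(\tilde u)-f(u)}{\xi}.
\end{align*}
By \eqref{Pi}, \eqref{R}, Step 1 and Gronwall's lemma, on bounded sets we have
\[
\sup_{[0,T]}\|\tilde U-U\|_X^2\le C'\big(\|\tilde y-y\|_X^2+\|\xi\|_{\cC_T}\big).
\]
This proves uniqueness and uniform continuity. For $A_N$, replace $\|\nabla\cdot\|$ by $\|\cdot\|_N$ in this proof and in Lemma \ref{lin}.
\end{proof}

Thus $U(t;y)=\cS(y,W)(t)$ is a Markov family with continuous paths and a Feller semigroup $\cP_t$. Let $B_0=\sum b_j^2$, and abbreviate $E=E(U(t))$ and $D=D(v(t))$. We have $E=E(u,z)+\ip zW+\frac12\|W\|^2$ and $\ip uv=\ip uz+\ip uW$, where $z=v-W$ is absolutely continuous in $V^*$. So \eqref{id1}, \eqref{id2} and It\^o's product rule give
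\begin{gather}
dE=\big(-D+\tfrac12B_0\big)dt+\ip v{dW},\label{ito1}\\
d\ip uv=\big(\|v\|^2-\|\nabla u\|^2-\ip{f(u)-g}u-\ip{h(v)}u\big)dt+\ip u{dW}.\label{ito2}
\end{gather}
In particular, by localization,
\begin{equation}\label{meanD}
\EE\int_0^tD\,ds\le E(y)+\tfrac12B_0t .
\end{equation}

\subsection{A Lyapunov function}

Let $\kappa=\frac12$ in case (A) and $\kappa=\frac1{p+1}$ in case (B). In both cases
\begin{equation}\label{kappa}
\|u\|_{p+1}\le CE^\kappa .
\end{equation}
Define
\[
\alpha=(1-\kappa)\frac{p+1}p\le1,\qquad k=1+\alpha\,\frac{p-1}{p+1},\qquad \ell=1-2\kappa,\qquad \nu=\frac{q-2}2 .
\]
A direct computation gives
\begin{equation}\label{exps}
\ell+1=k-1+\alpha,\qquad (p+1)(\ell+\kappa)=p(k-1)+\ell+1,\qquad \nu=k-1+\frac{\alpha p}{p+1}.
\end{equation}
In particular $0\le\ell\le k-1$. Set
\[
\cV(u,v)=E^k+\eps_1E^\ell\ip uv,\qquad S=E^{k-1}(D+E^\alpha).
\]
The idea of letting the size of the perturbation $\ip uv$ depend on the energy goes back to deterministic work such as \cite{Ha}. Note that $S\ge D$ and $S\ge E$. By the last relation in \eqref{exps} and Young's inequality,
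\begin{equation}\label{match}
E^\nu(1+D)^{1/(p+1)}\le CS .
\end{equation}
Thus $S$ dominates the growth rate that appears in \eqref{R}.

\begin{theorem}\label{lyap}
For small $\eps_1>0$ we have $\frac12E^k\le\cV\le2E^k$, and \eqref{L1}, \eqref{L2} hold with constants that are uniform over all $(b_j)$ satisfying \eqref{noise}. In particular, $L=e^{\delta_0\cV}$ is a Lyapunov function.
\end{theorem}

\begin{proof}
The first claim follows from $|\ip uv|\le CE$ and $\ell+1\le k$.

By \eqref{ito1}, the drift of $E^k$ is at most $-kE^{k-1}D+CE^{k-1}$. By \eqref{ito1}, \eqref{ito2}, \eqref{diss} and $\|v\|^2\le C(1+D)$, the drift of $E^\ell\ip uv$ is at most
\[
-cE^{\ell+1}+CE^\ell(1+D)+E^\ell|\ip{h(v)}u| .
\]
By \eqref{kappa} and the second relation in \eqref{exps},
\[
E^\ell|\ip{h(v)}u|\le CE^{\ell+\kappa}(1+D)^{\frac p{p+1}}
=C\big[E^{k-1}(1+D)\big]^{\frac p{p+1}}\big[E^{\ell+1}\big]^{\frac1{p+1}} .
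\]
Apply Young's inequality, take $\eps_1$ small, and use $\ell\le k-1<\ell+1$. We find that the drift of $\cV$ is at most $C_0-2c_0S$.

Let $\mathcal M$ be the local martingale part of $\cV$. Using \eqref{kappa}, $2\ell+2\kappa=\ell+1$ and the definition of $k$, we get
\[
\frac{d\langle\mathcal M\rangle}{dt}\le C\big(E^{2k-2}\|v\|^2+E^{2\ell}\|u\|^2\big)
\le CE^{k-1}(E^\alpha)^{\frac{p-1}{p+1}}D^{\frac2{p+1}}+CE^{\ell+1}\le CS .
\]
Choose $\delta_0\le1$ with $\frac12\delta_0\,d\langle\mathcal M\rangle\le c_0S\,dt$. For $\delta\le\delta_0$,
\[
\delta\Big[\cV(U(t))-\cV(y)+c_0\int_0^tS\,ds-C_0t\Big]\le\delta\mathcal M_t-\tfrac12\delta^2\langle\mathcal M\rangle_t .
\]
The exponential of the right side is a supermartingale, which proves \eqref{L1}.

Finally, since $S\ge E$, the drift of $L$ is at most $\delta_0L(C_0-c_0S)\le-L+C$. Localization and Fatou's lemma give \eqref{L2}, after increasing $C_0$.
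\end{proof}

\subsection{Asymptotic compactness}

\subsubsection{A priori estimates}

The proof of the next lemma adapts \cite[Section 5.3]{SCD}. We must allow for the noise, and for the loss of compactness of both $\int F(u)$ and $\ip{h(v)}{u}$ when $p=q=5$.

\begin{lemma}\label{two}
Let $T\ge1$, $E(y_n)\to R$ and $\omega_n\to\omega$ in $\cC_T$. Put $U_n=(u_n,v_n)=\cS(y_n,\omega_n)$, and let $\Lambda\ge\sup_n\int_0^TD(v_n)\,dt$. Then, along a subsequence,
\begin{gather}
\limsup_{n\to\infty}\,\limsup_{m\to\infty}\ \|v_n-v_m\|_{L^{p+1}(Q_T)}^{p+1}\le CR,\label{twoa}\\
\limsup_{n\to\infty}\,\limsup_{m\to\infty}\ \|U_n(T)-U_m(T)\|_X^2\le CR\big(T^{-1/3}+\Lambda^{1/2}T^{-1}\big).\label{twob}
\end{gather}
The constant $C$ does not depend on $T$, $R$, $\Lambda$ or the symbols.
\end{lemma}

\begin{proof}
By Theorem \ref{wp} we may assume that $u_n\to u$ in $C([0,T];L^2)$ and $u_n(t)\rightharpoonup u(t)$ in $V$ for every $t$. We may also assume $v_n\rightharpoonup v=u_t$ in $L^{p+1}(Q_T)$ and $f(u_n)\rightharpoonup f(u)$ in $L^{p'}(Q_T)$. We do not claim that $u$ is a solution.

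Below, $o(1)$ denotes a quantity with $\lim_n\limsup_m|\cdot|=0$. Put
\begin{gather*}
w=u_n-u_m,\qquad \xi=\omega_n-\omega_m,\qquad z=w_t-\xi,\qquad \cD=\cD(v_n,v_m),\\
Z(t)=\tfrac12\|(w,z)\|_X^2+\Pi_0(u_n,u)+\Pi_0(u_m,u)\ge0 .
\end{gather*}

{\it Step 1.} Apply Lemma \ref{lin} to $(w,z)$ and expand $\ip{f(u_n)-f(u_m)}{v_n-v_m}$. The two diagonal terms are the derivatives of $\int F(u_n)$ and $\int F(u_m)$. We obtain
\begin{equation}\label{Z}
Z(t)+\int_0^t\cD\,ds=Z(0)+\phi(t),
\end{equation}
where
\begin{align*}
\phi(t)={}&\int_0^t\big[\ip{f(u_n)}{v_m}+\ip{f(u_m)}{v_n}-2\ip{f(u)}v\big]ds+\big[r_n+r_m\big]_0^t\\
&+\int_0^t\big[\ip{h(v_n)-h(v_m)+f(u_n)-f(u_m)}\xi+\ip{\nabla w}{\nabla\xi}\big]ds
\end{align*}
and $r_n=-\ip{f(u)}{u_n-u}+\frac{K_0}2\|u_n-u\|^2$.

This is the contractive function. Its first integral tends to zero when we let first $m\to\infty$ and then $n\to\infty$. Also $r_n(t)\to0$ for every $t$, and the last integral is $O(\|\xi\|_{\cC_T})$. Hence $\phi(t)=o(1)$ for each $t$. Since $\phi$ is bounded uniformly in $n,m,t$, Fatou's lemma gives $\|\phi\|_{L^3(0,T)}=o(1)$.

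At $t=0$ we have $\Pi_0(u_n,u)=\int F(u_n)-\int F(u)+r_n$. Moreover $\int F(u_n(0))\le CE(y_n)$ and $-\int F(u(0))\le C(1+\|u(0)\|^2)\le CR$. Therefore $Z(0)\le CR+o(1)$, and \eqref{Z} gives
\begin{equation}\label{Dbound}
\int_0^T\cD\,ds\le CR+o(1),\qquad Z(t)\le Z(0)+|\phi(t)| .
\end{equation}
By \eqref{D}, this proves \eqref{twoa}.

{\it Step 2.} By \eqref{Pi},
\begin{align*}
\Pi_0(u_n,u)+\Pi_0(u_m,u)\le{}&\ip{f(u_n)-f(u_m)}w+K_0\|w\|^2\\
&+\ip{f_0(u_n)-f_0(u)}{u_m-u}+\ip{f_0(u_m)-f_0(u)}{u_n-u}.
\end{align*}
The time integrals of the last three terms are $o(1)$. We now use the second identity of Lemma \ref{lin}. Its boundary terms are $o(1)$ because $w\to0$ in $C([0,T];L^2)$. Hence
\[
\int_0^TZ\,dt\le\frac32\int_0^T\|w_t\|^2dt+\int_0^T|\ip{h(v_n)-h(v_m)}w|\,dt+o(1).
\]

{\it Step 3.} By \eqref{twoa} and H\"older's inequality, the first integral on the right is at most $CT^{\frac{p-1}{p+1}}R^{\frac2{p+1}}+o(1)\le CRT^{2/3}+o(1)$. By \eqref{hw} and \eqref{Dbound}, the second is at most
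\[
C\Big(\int_0^T\cD\,dt\Big)^{\frac12}\Big(\int_0^T\big(1+D(v_n)+D(v_m)\big)^{\frac23}\big(Z(0)+|\phi|\big)dt\Big)^{\frac12}
\le CR(T+\Lambda)^{\frac12}+o(1).
\]
Here the contribution of $\phi$ is estimated by its $L^3$ norm.

Finally, \eqref{Z} gives $Z(T)\le Z(t)+\phi(T)-\phi(t)$, so $TZ(T)\le\int_0^TZ\,dt+o(1)$. Since $\|U_n(T)-U_m(T)\|_X^2\le2Z(T)+o(1)$, we obtain \eqref{twob}.
\end{proof}

\subsubsection{Compactness in probability and concentration of the dissipation}

\begin{theorem}\label{ac}
The semigroup $\cP_t$ is asymptotically compact in probability.
\end{theorem}

\begin{proof}
Let $E\le R$ on the given bounded set, and put $\Lambda=(2R+B_0T)/\eta$. By \eqref{meanD}, $\PP(\int_0^TD\,dt>\Lambda)\le\eta/2$. Choose $T$ so large that the right side of \eqref{twob} is less than $\eta^2$. Then choose a compact set $\Sigma\subset\cC_T$ with $\PP(W\notin\Sigma)\le\eta/2$.

By Lemma \ref{two}, the set
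\[
\Big\{\cS(y,\omega)(T):\ E(y)\le R,\ \omega\in\Sigma,\ \int_0^TD\,dt\le\Lambda\Big\}
\]
contains no infinite $\eta$-separated sequence. So it lies in $O_\eta(G)$ for a finite set $G$.
\end{proof}

For $K>0$ put $\sigma_K(t)=\|v(t)1_{\{|v(t)|>K\}}\|_{p+1}$.

\begin{proposition}\label{conc}
There is a constant $C_*$ with the following property. For all $T\ge1$ and $R\ge1$ there is $K$ such that
\[
\EE\int_0^T\sigma_K^{p+1}dt\le C_*E(y)+1
\]
whenever $E(y)\le R$ and $(b_j)$ satisfies \eqref{noise}.
\end{proposition}

\begin{proof}
Let $E(y_n)\le R$, $\omega_n\to\omega$ in $\cC_T$ and $K_n\to\infty$. Let $J_n$ be the integral of $|v_n|^{p+1}$ over $G_n=\{(t,x)\in Q_T:|v_n|>K_n\}$. We claim that, for a suitable $C_*$,
\begin{equation}\label{claim}
\limsup_{n\to\infty}\big(J_n-C_*E(y_n)\big)\le0 .
\end{equation}
Pass to a subsequence along which the upper limit is a limit, $E(y_n)\to R'\ge1$, and \eqref{twoa} holds. Fix $n_0$ with
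\[
\limsup_m\|v_m-v_{n_0}\|_{L^{p+1}(Q_T)}^{p+1}\le(C+1)R' .
\]
The measure of $G_m$ tends to zero, so $\|v_{n_0}\|_{L^{p+1}(G_m)}\to0$. Hence $\limsup J_m\le(C+1)R'$, which proves \eqref{claim} with $C_*=C+1$.

Suppose now that the proposition fails along some $y_n$, $(b^n_j)$ and $K_n\to\infty$. We may assume $b_j^n\to b_j$ for each $j$. Almost surely $\sum\lambda_j\bar b_j^{\,2}\sup_{[0,T]}\beta_j^2<\infty$, so the corresponding noises converge almost surely in $\cC_T$. By \eqref{claim}, $(J_n-C_*E(y_n))_+\to0$ almost surely. Since $J_n\le C\int_0^TS\,dt$, these variables are uniformly integrable by \eqref{L1}. Their expectations therefore tend to zero, a contradiction.
\end{proof}

\subsection{Existence of an invariant measure}

\begin{theorem}\label{exist}
Let $\Omega\subset\R^3$ be a bounded domain, let $g\in L^2(\Omega)$, and assume \eqref{noise}--\eqref{q}. Then \eqref{eq}--\eqref{bc} has an invariant measure on $H_0^1(\Omega)\times L^2(\Omega)$. Every invariant measure satisfies $\int\exp(\frac12\delta_0E^k)\,d\mu\le C_0$.
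\end{theorem}

\begin{proof}
Theorems \ref{lyap} and \ref{ac} verify the hypotheses of Theorem \ref{absexist}.
\end{proof}

\subsection{Uniqueness and exponential mixing}

From now on we assume \eqref{nd}, so that $\cD(\tilde v,v)\ge c\|\tilde v-v\|^2$. We consider only $N$ with $\lambda_N\ge2K_0$. For $y=(u,v)$, $\tilde y=(\tilde u,\tilde v)$ and $w=\tilde u-u$, put
\[
Y_\eps(y,\tilde y)=\tfrac12\|\tilde v-v\|^2+\tfrac12\|w\|_N^2+\Pi(\tilde u,u)+\eps\ip w{\tilde v-v}.
\]
By \eqref{AN} and \eqref{Pi}, $Y_0\ge\frac12\|\tilde v-v\|^2+\frac14\|w\|_N^2$. Hence $\frac12Y_0\le Y_\eps\le2Y_0$ for $0\le\eps\le\eps_0$, where $\eps_0\le1$ is small and independent of $N$.

\subsubsection{A Foia\c{s}--Prodi estimate}

\begin{lemma}\label{FP}
After decreasing $\eps_0$, there is $C_1$, independent of $N$, with the following property. Let $U=(u,v)$ and $\tilde U=(\tilde u,\tilde v)$ have the regularity of solutions, and let $w=\tilde u-u$ satisfy
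\begin{equation}\label{weq}
w_{tt}+h(\tilde v)-h(v)+A_Nw+f(\tilde u)-f(u)=0 .
\end{equation}
Let $0\le\eps\le\eps_0$, $Y_\eps=Y_\eps(U,\tilde U)$, $D=D(v)$ and $E=E(U)$. As long as $\eps\|\nabla w\|\le\eps_0$,
\begin{equation}\label{FP1}
Y_\eps'\le\big(-\tfrac\eps2+C_1\eps^2(1+D)\big)Y_\eps+|\cR| .
\end{equation}
As long as $\|\nabla w\|\le1$, we have $Y_\eps'\le\Gamma Y_\eps$ for every $K>0$, where
\begin{equation}\label{Gamma}
\Gamma=-\tfrac\eps2+C_1\eps^2(1+D)+C_1E^\nu\big(\sigma_K+K\lambda_N^{-1/4}\big).
\end{equation}
\end{lemma}

\begin{proof}
Write $\cD=\cD(\tilde v,v)$. Lemma \ref{lin} and \eqref{chain} give $Y_0'=-\cD+\cR$. By \eqref{Pi} and \eqref{AN}, $\ip{f(\tilde u)-f(u)}w\ge\Pi(\tilde u,u)-\frac14\|w\|_N^2$. Therefore
\[
\tfrac d{dt}\ip w{w_t}\le\tfrac32\|w_t\|^2-Y_0+|\ip{h(\tilde v)-h(v)}w| .
\]
By \eqref{D}, $\|\tilde v\|_{p+1}^{p+1}\le C(D+\cD)$. So \eqref{hw} gives
\[
\eps|\ip{h(\tilde v)-h(v)}w|\le\tfrac14\cD+C\eps^2(1+D+\cD)\|\nabla w\|^2 .
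\]
For small $\eps_0$ we have $\frac32\eps\|w_t\|^2\le\frac12\cD$ and $C\eps^2\|\nabla w\|^2\le\frac14$. The terms containing $\cD$ are then absorbed, and \eqref{FP1} follows.

If $\|\nabla w\|\le1$, then $(1+\|u\|_6+\|\tilde u\|_6)^{q-2}\le CE^\nu$. In the integral in \eqref{R}, use $|v|\le|v|1_{\{|v|>K\}}+K$. Since $2(q-2)\le6$, H\"older's inequality gives
\[
|\cR|\le CE^\nu\big(\sigma_K\|\nabla w\|^2+K\|w\|_4^2\big).
\]
Finally, $\|w\|_4^2\le C\|w\|^{1/2}\|\nabla w\|^{3/2}\le C\lambda_N^{-1/4}\|w\|_N^2$ by \eqref{AN}.
\end{proof}

The process $\Gamma$ depends only on $U$. If $K\lambda_N^{-1/4}\le1$, then \eqref{D} and \eqref{match} give
\begin{equation}\label{GS}
-1\le\Gamma\le C_2S,
\end{equation}
with $C_2$ independent of $\eps$, $K$ and $N$.

\begin{lemma}\label{choice}
There are $\eps\in(0,\eps_0]$, $K$ and $N$, depending only on $\Omega,h,f,g$ and $(\bar b_j)$, for which Theorem \ref{crit} applies to the process \eqref{Gamma} along $U(t;y)$.
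\end{lemma}

\begin{proof}
Let $K\lambda_N^{-1/4}\le1$, $t\ge1$ and $\cV(y)\le t$. Put $t_1=\delta_0\cV(y)\le t$. By \eqref{GS}, \eqref{L1} and Jensen's inequality,
\[
\EE\int_0^{t_1}\Gamma\,ds\le C\big(\cV(y)+t_1\big)\le C\cV(y).
\]
For $s\ge t_1$, \eqref{L2} gives $\EE e^{\delta_0\cV(U(s))}\le1+C_0$, so each moment of $E(U(s))$ is bounded by a constant. On $[t_1,t]$ we use this fact, \eqref{meanD}, and the inequality
\[
E^\nu\sigma_K\le\eps^2E^{\nu p'}+C_\eps\sigma_K^{p+1}.
\]
Since $E(y)\le2\cV(y)$, we obtain
\[
\EE\int_0^t\Gamma\,ds\le\big(-\tfrac\eps2+C_4\eps^2+C_4K\lambda_N^{-1/4}\big)t+C_4\cV(y)+C_1C_\eps\,\EE\int_0^t\sigma_K^{p+1}ds,
\]
where $C_4\ge1$ is independent of $\eps$, $t$, $K$ and $N$.

We now fix the parameters in the following order.
\begin{enumerate}
\item Choose $\eps\in(0,\eps_0]$ with $C_4\eps\le\frac18$. Put $a=\eps/4$ and $C_3=C_4+2C_1C_\eps(C_*+1)$.
\item Let $M$, $t_*$ and $\theta$ be given by Theorem \ref{crit} for $a,C_2,C_3$.
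\item Take $K$ from Proposition \ref{conc} with $T=t_*$ and $R=2t_*$.
\item Choose $N$ with $\lambda_N\ge2K_0$ and $C_4K\lambda_N^{-1/4}\le\eps/8$.
\end{enumerate}
Then \eqref{GS} and \eqref{first} hold. This order of choices is possible because $C_*$ does not depend on $T$.
\end{proof}

\subsubsection{The main theorem}

\begin{theorem}\label{main}
Let $\Omega\subset\R^3$ be a bounded domain, let $g\in L^2(\Omega)$, and assume \eqref{noise}--\eqref{nd}. There is an integer $N$, depending only on $\Omega,h,f,g$ and $(\bar b_j)$, with the following property. If $b_1,\dots,b_N\ne0$, then \eqref{eq}--\eqref{bc} has a unique invariant measure $\mu$. Moreover, there are $C,\gamma>0$, which may also depend on $(b_j)$, such that
\[
\Big|\EE\,\varphi(U(t;y))-\int\varphi\,d\mu\Big|\le C\|\varphi\|_{BL}\exp\big(\delta_0E(y)^k-\gamma t\big)
\]
for all $y\in X$, all $t\ge0$ and all bounded Lipschitz functions $\varphi$ on $X$.
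\end{theorem}

\begin{proof}
Take $\eps,M,t_*,\theta,K,N$ from Lemma \ref{choice}. Constants may now depend on these parameters and on $(b_j)$. An invariant measure exists by Theorem \ref{exist}. We verify the hypotheses of Theorem \ref{absmix} with
\[
\varrho(y,\tilde y)=Y_\eps(y,\tilde y)\,e^{M\cV(y)} .
\]

{\it Step 1. Condition (i).} Let $\varrho=\varrho(y,\tilde y)<1$. We may assume $\varrho>0$, and we put $r=\varrho^{1/4}$. Let $U=\cS(y,W)$. Let $\hat U=(\hat u,\hat v)$ be the solution with data $\tilde y$ of the equation with operator $A_N$ and symbol $W+\lambda_N\int_0^\cdot P_Nu$. It is adapted, and $\hat u-u$ solves \eqref{weq}. Define
\begin{gather*}
\tau=\inf\{s:\|\hat U(s)-U(s)\|_X\ge r\},\qquad G=\{\tau>t_*\},\\
\zeta=-\lambda_NP_N(\hat u-u)1_{[0,\tau)},\qquad \tilde U=\cS\Big(\tilde y,\,W+\int_0^\cdot\zeta\Big).
\end{gather*}
By uniqueness, $\tilde U=\hat U$ up to time $\tau$. Since $\|\zeta\|\le Cr$, Lemma \ref{gauss}(i) gives
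\[
\|\mathrm{Law}(\tilde U(t_*))-\cP_{t_*}(\tilde y,\cdot)\|_{TV}\le Cr\le C\varrho^\theta .
\]

On $G$, Lemma \ref{FP} gives $\varrho(U(t_*),\tilde U(t_*))\le\varrho\,e^{\Xi}$. So, by Theorem \ref{crit},
\[
\EE\big[1_G\,\varrho(U(t_*),\tilde U(t_*))^\theta\big]\le(1-\theta/2)\varrho^\theta .
\]

On $G^c$, Lemma \ref{FP}, \eqref{GS} and $M\ge C_2/c_0$ give
\[
c\varrho^{1/2}\le Y_\eps(U(\tau),\hat U(\tau))\le\varrho\exp\Big(M\Big[c_0\int_0^{t_*}S\,ds-\cV(y)\Big]\Big).
\]
Raise this to the power $2\theta$, and apply Chebyshev's inequality and \eqref{L1} with $\delta=2\theta M$. We get $\PP(G^c)\le C\varrho^\theta$. Thus (i) holds.

{\it Step 2. Condition (ii).} The functional $\frac12\|u\|_N^2+\int_\Omega F(u)-\ip gu$ is coercive and weakly lower semicontinuous on $V$. Its minimizer $u_*$ solves $A_Nu_*+f(u_*)=g$. Put $y_*=(u_*,0)$.

For $y$ in a bounded set $B$, let $U^y=(u^y,v^y)$ be the solution with data $y$ of the equation with operator $A_N$ and symbol $0$. Then $w=u^y-u_*$ solves \eqref{weq} with the constant trajectory $y_*$ as $U$, for which $D=0$ and $\cR=0$.

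By \eqref{FP1} with parameter $0$, $U^y$ is bounded uniformly in $t\ge0$ and $y\in B$. We may therefore apply \eqref{FP1} again with a small positive parameter depending on $B$. It follows that $U^y(t)\to y_*$ exponentially, uniformly in $y\in B$.

Given $\eta>0$, let $T$ be so large that $\|U^y(T)-y_*\|_X<\eta/2$ for all $y\in B$. We have $U^y=\cS(y,\omega^y)$ with $\omega^y=-\lambda_N\int_0^\cdot P_Nu^y$, and these symbols are bounded in $\cC_T$. By the uniform continuity in Theorem \ref{wp}, there is $\eta'>0$, independent of $y\in B$, such that
\[
\|W-\omega^y\|_{\cC_T}<\eta'\quad\Longrightarrow\quad U(T;y)\in O_\eta(y_*).
\]
By Lemma \ref{gauss}(ii), the probability of this event is bounded below uniformly in $y\in B$. Thus (ii) holds.

Theorem \ref{absmix} now applies, and $L(y)^{1/2}\le\exp(\delta_0E(y)^k)$.
\end{proof}

\begin{remark}\rm
Theorem \ref{main} covers every noise with $\sum\lambda_jb_j^2<\infty$ and all $b_j\ne0$. It also covers noises of finite rank, since $b_j$ may vanish for $j>N$. With $f=0$, it replaces the polynomial rates of \cite{Ng} by an exponential one, under the present assumptions on $h$ and $W$.
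\end{remark}

\begin{remark}\rm
The integer $N$ comes from a compactness argument and is not explicit. In particular, for linear damping and a cubic nonlinearity we claim no improvement on the degeneracy of the noise allowed in \cite{LL}. For the pure power damping $h(s)=|s|^{p-1}s$ with $p>1$, Theorem \ref{exist} gives an invariant measure, but we do not prove that it is unique.
\end{remark}

\end{document}
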